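\documentclass[12pt]{amsart}
\usepackage{latexsym,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{df}{Definition}[section]
\numberwithin{equation}{section}

\def\p{\partial}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Ric{\operatorname{Ric}}
\def\tr{\operatorname{tr}}
\def\Lie{\mathcal{L}}
\def\hg{\hat g}
\def\hO{\hat\Omega}
\def\vr{\varrho}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}

\begin{document}
\title[Critical metrics on the three-ball]{Non-standard critical metrics of the volume functional on the three-ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A metric on a compact manifold with boundary is critical if it is a stationary point of the volume among metrics with the same constant scalar curvature and the same boundary metric. We show that geodesic balls in space forms are not the only critical metrics on the three-dimensional ball. In fact, every compact simply connected three-manifold with boundary carries infinitely many critical metrics of scalar curvature $-6$ that are not conformally flat. They are built from hyperbolic knot complements.
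\end{abstract}

\maketitle

\section{Introduction}

In \cite{MT1}, Miao and Tam introduced a variational problem for the volume. Fix a compact connected $n$-manifold $\Omega$ with boundary $\Sigma$, a metric $\gamma$ on $\Sigma$ and a number $R$. Denote by $\mathcal M^R_\gamma$ the set of metrics on $\Omega$ that have scalar curvature $R$ and induce $\gamma$. Let $g\in\mathcal M^R_\gamma$, and suppose that $-(n-1)\Delta_g-R$ has positive Dirichlet spectrum, as it does when $R\le0$. They showed that $g$ is a stationary point of the volume $V$ on $\mathcal M^R_\gamma$ exactly when
\begin{equation}\label{crit}
-(\Delta_g\lambda)g+\nabla^2_g\lambda-\lambda\Ric(g)=g
\end{equation}
has a solution $\lambda$ vanishing on $\Sigma$.

\begin{df}
A smooth metric $g$ on $\Omega$ is {\bf critical} if \eqref{crit} has a smooth solution with $\lambda|_\Sigma=0$. We call $\lambda$ the {\bf potential}.
\end{df}

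Equation \eqref{crit} also governs the local deformation of scalar curvature and volume \cite{CEM}. Its basic solutions are geodesic balls in space forms, and much of the subject consists of uniqueness theorems for these balls:

\begin{enumerate}
\item[(i)] {\em A critical metric that is Einstein is a geodesic ball} \cite{MT2}.
\item[(ii)] {\em A conformally flat critical metric with positive potential is a geodesic ball, a warped product over an interval, or a $\Z_2$-quotient of such a product. If $\Omega$ is simply connected and $\Sigma$ is connected, it is a geodesic ball} \cite{MT2}.
\item[(iii)] {\em Geodesic balls are also characterized by conditions on the Bach tensor or by harmonic curvature in dimension four} \cite{BDR,KS}, {\em and by nonnegative sectional curvature in dimension three} \cite{BR}.
\end{enumerate}

Each of these results has a curvature hypothesis, and it has been asked how far such hypotheses are needed \cite{MT2,BDRR,BS,KS}. The most basic case is that of the ball itself: {\em is every critical metric on the three-ball a geodesic ball?}

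If the right side of \eqref{crit} is replaced by zero, one obtains the static equation, and the same question becomes the cosmic no-hair conjecture of Boucher, Gibbons and Horowitz \cite{BGH}. That conjecture fails in dimensions $4$ to $8$ \cite{GHP} and is open in dimension three; see \cite{F}. Many compact static three-manifolds have been found recently, by the methods of \cite{O,BL,LS,CS} and by gluing \cite{LR,Mc}. None of them is a new metric on the ball.

Our main result answers the question for the volume functional in the negative.

\begin{thm}\label{main}
Let $\Omega$ be the three-ball, or any other compact simply connected three-manifold with nonempty boundary. There is a sequence of critical metrics $g_j$ on $\Omega$ such that:
\begin{enumerate}
\item[(i)] $g_j$ has scalar curvature $-6$, and its potential is positive in the interior;
\item[(ii)] $g_j$ is not locally conformally flat;
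\item[(iii)] $V(g_j)\to\infty$, the area of the boundary tends to $0$, and the mean curvature of the boundary is a constant that converges to a number in $(0,2)$.
\end{enumerate}
\end{thm}

Thus the last statement of (ii) above is false without conformal flatness. Moreover, critical metrics on the ball with a given negative scalar curvature do not form a compact family, even when the mean curvature of the boundary stays in a compact subset of $(0,\infty)$. The theorem says nothing about $R\ge0$ or about the static equation.

We deduce Theorem \ref{main} from a gluing theorem. Let $X$ be a complete orientable hyperbolic three-manifold of finite volume with one cusp. For a slope $\mu$ on a horospherical torus $T$ in the cusp, the number $\varepsilon(X,\mu)=|\mu|^2/\operatorname{area}(T)$ does not depend on $T$.

\begin{thm}\label{glue}
Let $N\ge1$, let $(X_j,\mu_j)$ be a sequence of such pairs, and put $\varepsilon_j=\varepsilon(X_j,\mu_j)$. Assume:
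\begin{enumerate}
\item[(a)] $\varepsilon_j\to0$, and for some $c>0$ all closed geodesics of $X_j$ have length at least $c\,\varepsilon_j$;
\item[(b)] $X_j$ has an isometry that acts on the cusp torus as $-1$, and a cyclic group of isometries of order $N$ that acts on it by translations, with $\mu_j$ primitive in the quotient torus.
\end{enumerate}
Let $\Omega_j$ be the Dehn filling of $X_j$ along $\mu_j$ with $N$ open balls removed. For large $j$, $\Omega_j$ carries a critical metric $g_j$ satisfying {\rm(i)} and {\rm(ii)} of Theorem \ref{main}. Its volume is $(1+o(1))V(X_j)+O(1)$, its boundary has area $O(\varepsilon_j)$, and the mean curvature of the boundary is a constant converging to a number in $(0,2)$.
\end{thm}

The metrics have three parts. A hyperbolic metric solves \eqref{crit} with constant $\lambda$, so we start from the complement of a hyperbolic knot. We replace its cusp by one of the warped products of \cite{MT2}, which ends at a torus where $\lambda=0$. We then attach a $2$-handle along the meridian, which turns the knot exterior into a ball. The handle is modeled on the quotient of the Riemannian Schwarzschild metric by a rotation of its two-spheres. It can be glued in when the meridian is much shorter than the other direction of the torus.

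Several ingredients come from earlier work. Modifying a hyperbolic cusp by an explicit solution follows the Dehn filling construction of Anderson \cite{A2} and Bamler \cite{Ba}. Surgery on a short circle was used for positive Ricci curvature by Sha and Yang \cite{SY} and, with the Schwarzschild metric, by Anderson \cite{A1}. Our handle is the static patch of Witten's bubble \cite{W}. We work on an associated four-manifold in Ebin's gauge, as McCormick \cite{Mc} does for the static equation.

The paper is arranged as follows. In Section 2 we rewrite the equation and describe the warped product. In Section 3 we study the linearized equation on the three model spaces. Theorem \ref{glue} is proved in Section 4 and Theorem \ref{main} in Section 5. An appendix contains the elliptic estimates and the proof of smoothness at the boundary.

\section{A warped-product model for the cusp}

From now on $n=3$ and $R=-6$. For a constant $k>0$ put $u=2k\lambda$. The equations to be solved are
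\begin{equation}\label{ueq}
R(g)=-6,\qquad \nabla^2u=u\Ric(g)+(3u-k)g .
\end{equation}
They imply $\Delta u=3u-3k$, and hence \eqref{crit}.

Let $\hO$ be the four-manifold obtained from $\Omega\times S^1$ by collapsing the circles over $\Sigma$. Near $\Sigma$, a boundary defining function $y$ and the angle $\theta\in\R/2\pi\Z$ are polar coordinates in the normal plane. The group $O(2)$ acts on $\hO$ with fixed set $\Sigma$, and \emph{invariant} will mean invariant under this action. An invariant metric has the form $\hg=g+u^2d\theta^2$. Define
\begin{equation}\label{Edef}
E_k(\hg)=\Ric(\hg)-\tfrac12R(\hg)\hg-3\hg+\frac{2k}{u}\,g .
\end{equation}
By the warped product formulas,
\begin{equation}\label{Ecomp}
E_k(\hg)=-\tfrac12(R(g)+6)\,\hg-\frac1u\Big(-(\Delta u)g+\nabla^2u-u\Ric(g)-2kg\Big).
\end{equation}
So $E_k(\hg)=0$ is equivalent to \eqref{ueq}.

We write $\delta$ for minus the divergence and $\delta^*W=\frac12\Lie_W\hg$ for its adjoint. Away from $\Sigma$, $E_k(\hg)$ is divergence free. Moreover, if $\hg$ is smooth and $Y$ is a smooth invariant vector field on $\hO$, then
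\begin{equation}\label{bianchi}
\int_{\hO}\langle E_k(\hg),\Lie_Y\hg\rangle=0 .
\end{equation}
For the first three terms of \eqref{Edef} this is the Bianchi identity. The last term contributes a multiple of $\int_\Omega\operatorname{div}_gY$, which vanishes because $Y$ is tangent to $\Sigma$.

Now let $g=ds^2+r(s)^2(d\phi^2+dz^2)$, $u=u(s)$ and $\alpha=r'/r$. By \cite[Proposition 3.1]{MT2}, or by direct computation, \eqref{ueq} reduces to
\begin{equation}\label{ode}
\alpha'=\tfrac32(1-\alpha^2),\qquad \alpha u'-\tfrac12(3-\alpha^2)u=-k .
\end{equation}
We take $r=c_0\cosh^{2/3}(3s/2)$, so that $\alpha=\tanh(3s/2)$. The homogeneous solutions of the second equation are the multiples of $r'$. The next lemma is the borderline case of \cite[Proposition 3.2(ii)]{MT2}.

\begin{lma}\label{cusp}
There are $s_0<0$, $k_0\in(0,1)$ and a solution $u_c$ of \eqref{ode} with $k=k_0$ such that
\[
u_c(s_0)=0,\qquad u_c'(s_0)=1,\qquad u_c>0\ \text{ on }(s_0,\infty),
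\]
and $u_c=k_0+O(e^{-3s})$, with all derivatives, as $s\to\infty$.
\end{lma}

\begin{proof}
For $s>0$ put $v=r'\int_s^\infty r\,(r')^{-2}$. This solves \eqref{ode} with $k=1$, and $v=1+O(e^{-3s})$. By \cite[Lemma 3.2]{MT2} it extends to a smooth solution on $\R$, and \eqref{ode} gives $v(0)=2/3$.

The function $q=1-v$ satisfies $(r^2q')'=3r^2q$ and tends to $0$ at $+\infty$. By the maximum principle it is positive and strictly decreasing. For $s<0$ we get $r^2q'\le-\int_s^0r^2$, so $q\to\infty$ as $s\to-\infty$. Hence $v$ has a unique zero $s_0$, and $s_0<0$. There $\alpha v'=-1$. Put $k_0=-\alpha(s_0)$ and $u_c=k_0v$.
\end{proof}

Choose $c_0$ so that $r(s_0)=1$, and put $y=s-s_0$. Let $\hat C$ be the four-manifold associated with $[s_0,\infty)\times\R^2$, with the metric
\begin{equation}\label{gc}
\hg_c=ds^2+r^2(d\phi^2+dz^2)+u_c^2\,d\theta^2 .
\end{equation}
Then $E_{k_0}(\hg_c)=0$. In Cartesian coordinates near $\{y=0\}$, the difference $e$ between $\hg_c$ and the flat metric $dy^2+y^2d\theta^2+d\phi^2+dz^2$ satisfies
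\begin{equation}\label{near}
|e|\le Cy,\qquad|\p e|\le C,\qquad|\p^2e|\le C/y .
\end{equation}
In particular $\hg_c$ is only Lipschitz there. As $s\to\infty$, $\hg_c$ differs by $O(e^{-3s})$, with all derivatives, from
\begin{equation}\label{hyp}
ds^2+c_1^2e^{2s}(d\phi^2+dz^2)+k_0^2\,d\theta^2,\qquad c_1=2^{-2/3}c_0 .
\end{equation}
This is the product of a hyperbolic cusp with a circle.

\section{The linearized equation on the model spaces}

Let $E'$ be the derivative of $E_{k_0}$ at an invariant metric $\hg$, and put
\[
Ph=E'(h)+\delta^*\delta h .
\]
The last term of \eqref{Edef} contributes a bundle map of size $O(1/u)$, so $P$ makes sense on all symmetric tensors. Let $\xi$ be a nonzero covector. On tensors $\xi\odot v$ the symbol of $E'$ vanishes and that of $\delta^*\delta$ is invertible. On tensors tangent to $\xi^\perp$ the symbol of $\delta^*\delta$ vanishes and that of $E'$ is $h\mapsto\frac12|\xi|^2(h-(\tr h)\hg|_{\xi^\perp})$. So $P$ is elliptic, with self-adjoint symbol.

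\begin{lma}\label{Lhyp}
Let $(X,g)$ be a complete hyperbolic three-manifold and $\hg=g+k_0^2d\theta^2$. Every invariant $h\in H^2$ satisfies
\[
\|h\|_{H^2}\le C\|Ph\|_{L^2},
\]
where $C$ does not depend on $X$.
\end{lma}

\begin{proof}
Write $h=h_1+2\varphi k_0^2d\theta^2$, $W=\delta h=\delta h_1$ and $A=\|Ph\|_{L^2}$. Since $E'(h)$ is divergence free, it is orthogonal to $\delta^*W$, and both have norm at most $A$. The Bochner formula
\[
2\|\delta^*W\|^2=\|\nabla W\|^2+\|\delta W\|^2+2\|W\|^2
\]
gives $\|W\|_{H^1}\le CA$. By \eqref{Ecomp}, the vertical component of $E'(h)$ is $-\frac12R'$, where $R'=-\Delta\tr h_1+2\tr h_1+\delta W$. Hence $\|\tr h_1\|_{H^2}\le CA$. The horizontal part of $E'(h)$ is
\[
\Ric'(h_1)+2h_1-\tfrac12R'g-\nabla^2\varphi+(\Delta\varphi-2\varphi)g .
\]
Its trace is $-\frac12R'+2(\Delta\varphi-3\varphi)$, so $\|\varphi\|_{H^2}\le CA$. Finally,
\[
\Ric'(h_1)+2h_1=\tfrac12(\nabla^*\nabla-2)h_1+(\tr h_1)g-\delta^*W-\tfrac12\nabla^2\tr h_1 .
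\]
So the trace-free part $h^\circ$ of $h_1$ satisfies $\|(\nabla^*\nabla-2)h^\circ\|\le CA$. Koiso's identity \cite{K} for $\|d^\nabla h^\circ\|^2$ and $\|\delta h^\circ\|^2$ gives $\|\nabla h^\circ\|^2\ge3\|h^\circ\|^2$. Hence $\|h^\circ\|_{H^2}\le CA$.
\end{proof}

The estimate survives $C^2$-small changes of $\hg$. We fix $S\ge2$ so large that it holds for tensors supported in $\{s\ge S\}$ when \eqref{hyp} is replaced by $\hg_c$, or by the interpolation between the two used in Section 4.

Rescaling the $(\phi,z)$-plane deforms the solution \eqref{gc}, while the constant $k_0$ is rigid. To account for this we add one condition and one parameter. For a tensor $h$ on $\hat C$, let $\ell(h)$ be the trace of $h$ along the $(\phi,z)$-plane at the point $s=\phi=z=0$. Fix a smooth function $\chi(s)$ equal to $0$ for $s\le0$ and to $1$ for $s\ge1$. For $\hg=g+u^2d\theta^2$ put
\begin{equation}\label{tau}
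\hg^\tau=g+e^{2\tau\chi}u^2d\theta^2,\qquad
\psi=\frac{d}{d\tau}\Big|_{\tau=0}E_{k_0e^\tau}(\hg^\tau).
\end{equation}
Where $\chi=1$, the tensor $E_{k_0e^\tau}(\hg^\tau)$ is obtained from $E_{k_0}(\hg)$ by rescaling $\theta$. So for $\hg=\hg_c$ the tensor $\psi$ vanishes on $\{s\ge1\}$. It is also divergence free and depends only on $s$.

\begin{lma}\label{Lcusp}
There is $L>0$ with the following property. Let $h$ be an invariant tensor on $\hat C$ that is independent of $\phi$, $L$-periodic in $z$, and preserved by $(\phi,z)\mapsto(-\phi,-z)$. Suppose that $h\in H^1_{\rm loc}$, that $h$ is continuous away from $\{y=0,\ z\in L\Z\}$, and that on $\{s\ge1\}$ it is bounded and has finite $H^2$ norm per period. If $Ph+\tau\psi=0$ weakly and $\ell(h)=0$, then $h=0$ and $\tau=0$.
\end{lma}

\begin{proof}
Let $h^\perp$ be $h$ minus its average in $z$, so that $Ph^\perp=0$. We take norms per unit area in the $(\phi,z)$-plane, and write $K_i=\{s\le S+i\}$. Lemma \ref{Lhyp}, applied to a cutoff of $h^\perp$, gives $\|h^\perp\|_{H^1(K_2)}\le C\|h^\perp\|_{H^1(K_1)}$. Lemma \ref{A1}(ii) on balls of fixed size, and the Poincar\'e inequality in $z$, give
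\[
\|h^\perp\|_{H^1(K_1)}\le C\|h^\perp\|_{L^2(K_2)}\le CL\|h^\perp\|_{H^1(K_2)} .
\]
The constants do not depend on $L$. So if $L$ is small, $h^\perp=0$.

Now $h$ depends only on $s$. It is smooth for $s>s_0$ and continuous up to $s_0$. By the symmetry it has no $ds\,d\phi$ or $ds\,dz$ component. For a form $W=\omega(s)\,ds$, the equation $\delta\delta^*W=0$ reads
\begin{equation}\label{lame}
(r^2u_c\,\omega')'=r^2u_c\big(2\alpha^2+(u_c'/u_c)^2\big)\,\omega .
\end{equation}
The exponents at $s_0$ are $\pm1$, and $y^{-1}$ is not square integrable. A nonzero solution vanishing at $s_0$ has $|\omega|$ increasing. So \eqref{lame} has no nonzero solution in $L^2$. Taking the divergence of $Ph+\tau\psi=0$ shows that $W=\delta h$ solves \eqref{lame}. Therefore
\[
\delta h=0,\qquad E'(h)+\tau\psi=0 .
\]

Consider the trace-free part of $h$ along the $(\phi,z)$-plane. Its components $q$ in an orthonormal frame satisfy $(r^2u_cq')'=0$. They are bounded, hence constant, hence zero because $h\in L^2$.

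Put $\zeta=\frac12\int_{s_0}^sh_{ss}$. Then $h+2\tau\chi u_c^2d\theta^2-\Lie_{\zeta\p_s}\hg_c$ is a variation $(\dot r,\dot u)$ of the warped product. It solves the linearization of \eqref{ode} with $\dot k=\tau k_0$. Hence there are constants $b_1,b_2$ with
\[
\dot\alpha=b_1\alpha',\qquad\dot u=\tau u_c+b_1u_c'+b_2r' .
\]
On the other hand,
\[
\dot u=(\tfrac12h_{\theta\theta}+\tau\chi)u_c-\zeta u_c',
\]
where $h_{\theta\theta}$ is the component in a unit frame. This is bounded as $s\to\infty$, so $b_2=0$. It vanishes at $s_0$, so $b_1=0$. A continuous invariant tensor has $h_{\theta\theta}=h_{ss}$ at $s_0$. Thus $\dot u/u_c\to0$ as $s\to s_0$, and $\tau=0$.

It follows that $\dot u=0$ and that $\dot r/r$ is constant. Since $\alpha(0)=0$, this constant is $\ell(h)/4=0$. So $h=\Lie_{\zeta\p_s}\hg_c$. As $\delta h=0$, the function $\zeta$ solves \eqref{lame}, and it lies in $L^2$ because $h$ does. Hence $\zeta=0$.
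\end{proof}

We fix such an $L$ for the rest of the paper. The last model is the Riemannian Schwarzschild metric on $\R^2\times S^2$,
\begin{equation}\label{schw}
\hg_S=\Big(1-\frac{2M}\vr\Big)d\phi^2+\Big(1-\frac{2M}\vr\Big)^{-1}d\vr^2+\vr^2(d\vartheta^2+\sin^2\vartheta\,d\theta^2),
\end{equation}
where $\vr\ge2M$ and $\phi$ has period $8\pi M$. The group $O(2)$ acts on $\theta$, so here $u=\vr\sin\vartheta$. We put $y=\vr\sin\vartheta$ and $z=\vr\cos\vartheta$. Let $\iota$ be the isometry $(\phi,z)\mapsto(-\phi,-z)$. For a Ricci-flat metric, let $P_0$ be the linearized Einstein tensor plus $\delta^*\delta$.

\begin{lma}\label{Lschw}
Let $h$ be a tensor on \eqref{schw} that is invariant under $O(2)$ and $\iota$. If $P_0h=0$ and $|h|\le C\vr^{-1/4}$, then $h=0$.
\end{lma}

\begin{proof}
The tensor $h$ is real analytic. Interior estimates on local covers give $|\nabla^ih|\le C_i\vr^{-1/4-i}$. The form $W=\delta h$ satisfies $\delta\delta^*W=0$, and integration by parts shows that it is a Killing form. Then $|W|$ is subharmonic and tends to zero, so $W=0$. Hence $\Ric'(h)=0$. Taking the trace gives $\Delta\tr h=0$, so $\tr h=0$.

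Decompose $h$ in Fourier modes in $\phi$ and in spherical harmonics. Each component has all the properties above, and has even parity by $O(2)$-invariance. So we may assume that $h$ is a single component, built from a harmonic $Y_l$ of degree $l$.

Write $\hg_S=g_B+\vr^2g_{S^2}$. We use two classical facts about even-parity solutions of $\Ric'(h)=0$ \cite{RW,Z,Mo}; see \cite{MP,KI} for the covariant form. They are local identities, and they pass from the Lorentzian metric to \eqref{schw} by the substitution $t=i\phi$.

\begin{enumerate}
\item[(a)] If $l\le1$, then $h$ is locally the sum of a Lie derivative of the metric and a variation of the mass.
\item[(b)] If $l\ge2$, subtracting a Lie derivative brings $h$ to the Regge--Wheeler form $Y_l\,(\mathsf h+\vr^2Kg_{S^2})$. Here $\mathsf h$ is a tensor and $K$ is a function on $(\R^2,g_B)$. Put $\nu=(l-1)(l+2)$ and $\Lambda=\nu+6M/\vr$. The Zerilli--Moncrief function
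\[
\Psi=\vr K+\frac{2\vr}{\Lambda}\big(\mathsf h(\nabla\vr,\nabla\vr)-\vr\langle\nabla\vr,\nabla K\rangle\big)
\]
satisfies $\Delta_B\Psi=U\Psi$, where
\[
U=\frac{\nu^2(\nu+2)\vr^3+6\nu^2M\vr^2+36\nu M^2\vr+72M^3}{\Lambda^2\vr^5}.
\]
Moreover, $\mathsf h$ and $K$ are linear differential expressions in $\Psi$.
\end{enumerate}

In case (b), the vector field that is subtracted is an explicit linear expression in $h$ and $\nabla h$, smooth and of size $O(\vr^{3/4})$. So $\Psi$ is smooth on $\R^2$ and $\Psi=O(\vr^{3/4})$. We have $\Delta_B\vr=2M/\vr^2<U\vr$. The maximum principle for $\Psi/\vr$ then gives $\Psi=0$.

A variation of the mass is locally a scaling plus a Lie derivative. So in all cases there is an open set on which
\[
h=\Lie_Z\hg_S+c\,\hg_S
\]
for a vector field $Z$ and a constant $c$. This equation implies $\nabla^2Z=\mathrm{Rm}*Z+\nabla h$, where $*$ and the last term denote fixed linear contractions. Hence $Z$ continues analytically along every path. The manifold is simply connected, so $Z$ is global. By averaging we may assume that $Z$ is invariant under $O(2)$ and $\iota$. Since $h$ is trace free and divergence free, $\Delta Z=0$.

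As $|\mathrm{Rm}|=O(\vr^{-3})$, integration along radial rays gives $Z=O(\vr)$ and $\nabla^2Z=O(\vr^{-5/4})$. In Cartesian coordinates on the end of $\R^3\times S^1$ we therefore have $\p Z=A+O(\vr^{-1/4})$ for a constant matrix $A$. Periodicity gives $A\p_\phi=0$, and the decay of $h$ gives $A+A^t=-cI$. So $c=0$, and $A$ is an infinitesimal rotation of $\R^3$. It commutes with $O(2)$, so $A=0$.

Now $Z=O(\vr^{3/4})$, and $\Delta Z=0$ shows that the Euclidean Laplacian of the components of $Z$ is $O(\vr^{-9/4})$. Hence the average of $Z$ in $\phi$ converges to a constant vector at infinity. So does $Z$, because $\p Z\to0$. No nonzero constant vector is invariant under both $O(2)$ and $\iota$. Thus $|Z|$ is subharmonic and tends to zero. It follows that $Z=0$ and $h=0$.
\end{proof}

\section{Critical metrics on Dehn fillings}

In this section we prove Theorem \ref{glue}. We mostly omit the index $j$. All constants are independent of $j$.

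Let $\Gamma$ be the group generated by the isometries in (b), and put $m=NL\varepsilon_j$. We choose coordinates on the cusp of $X$ so that:
\begin{itemize}
\item the hyperbolic metric is $ds^2+c_1^2e^{2s}(d\phi^2+dz^2)$;
\item the first isometry in (b) is $\iota(\phi,z)=(-\phi,-z)$;
\item the torus obtained by dividing out the cyclic group has lattice basis $\mu=(m,0)$ and $(t,L)$, with $|t|\le m$.
\end{itemize}
By the Margulis lemma, these coordinates are valid as long as $me^s$ is less than a fixed constant.

We define an approximate solution $\hg_0=g_0+u_0^2d\theta^2$ in two steps. First put $s_1=\frac12\log(1/m)$. On $X\times S^1$, keep the product metric outside $\{s\le s_1+1\}$. Replace $\{s\le s_1\}$ by the corresponding part of the quotient of $(\hat C,\hg_c)$, and interpolate with a fixed cutoff in between. The underlying three-manifold is now the compact core of $X$, with a torus as boundary.

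Next consider the circle $\{y=z=0\}$, which has length $m$. Near it put $\vr=(y^2+z^2)^{1/2}$. Replace $\{\vr\le\sqrt m\}$ by the corresponding part of \eqref{schw} with $8\pi M=m$. Interpolate on $\{\sqrt m\le\vr\le2\sqrt m\}$ with a fixed cutoff of $\vr/\sqrt m$. Do the same at all $N$ images of this circle under $\Gamma$.

Each replacement exchanges $S^1\times B^3$ for $D^2\times S^2$. On the quotient by $O(2)$, it attaches a $2$-handle along a curve of slope $\mu$. Attaching $N$ parallel handles produces $\Omega=\Omega_j$. So $\hg_0$ is a metric on $\hO$ invariant under $O(2)\times\Gamma$.

Fix a small $\vr_0>0$. Let $\rho=\min(\vr,\vr_0)$ near the handles, and $\rho=\vr_0$ elsewhere. Then $\rho\ge m/4\pi$. Each point $p\in\hO$ is the center of a chart, by which we mean a possibly non-injective immersion of the ball $B_2\subset\R^4$, with the following properties. The metric $\rho(p)^{-2}\hg_0$ is uniformly equivalent to the Euclidean one. Its first derivatives are bounded, and its second derivatives are $O(1/w)$. Here $w$ is a weight as in Lemma \ref{A1}, and $w$ is comparable to $u_0/\rho$. This follows from \eqref{near} and \eqref{schw}.

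Let $F$ be the complement in $\hO$ of the region $\{s<1\}$ and the handles. We claim that
\begin{equation}\label{mult}
\text{charts centered in $F$ are at most $C/m$ to one.}
\end{equation}
In the cusp this follows from the form of the lattice. In the thick part of $X$ the charts can be taken injective. In a Margulis tube, the $i$-th power of the core moves every point by at least $|i|$ times the length of the core, so \eqref{mult} follows from assumption (a).

For tensors $h$ and $f$, let
\[
[h]_p=\|h\|_{W^{1,12}(B_1)}+\|w\,\p^2h\|_{L^{12}(B_1)},\qquad[f]'_p=\|wf\|_{L^{12}(B_1)} .
\]
The first is computed from the components of $\rho(p)^{-2}h$ in the chart at $p$, and the second from the components of $f$. Thus $[h]_p$ controls $|h|$, and $[f]'_p$ is an average of $\rho u_0|f|$. Let $\X$ and $\Y$ be the spaces of symmetric tensors invariant under $O(2)\times\Gamma$ with the norms
\begin{align*}
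\|h\|_\X&=\sup_p\rho(p)^{1/4}[h]_p+m^{-1/2}\|h\|_{H^2(F)},\\
\|f\|_\Y&=\sup_p\rho(p)^{1/4}[f]'_p+m^{-1/2}\|f\|_{L^2(F)} .
\end{align*}
Let $P$ and $\psi$ be defined using $\hg_0$, with $\chi$ extended by $0$ over the handles and by $1$ over $F$.

\begin{lma}\label{error}
$\|E_{k_0}(\hg_0)\|_\Y\le Cm^{1/2}$ and $\|\psi\|_\Y\le C$.
\end{lma}

\begin{proof}
The tensor $E_{k_0}(\hg_0)$ is supported in two regions. On $\{s_1\le s\le s_1+1\}$ it is $O(m^{3/2})$, and this region has bounded volume. It contributes $O(m)$.

On $\{\vr\le2\sqrt m\}$ we have $u_0|E_{k_0}(\hg_0)|\le C$. Indeed, $\hg_S$ is Ricci flat, and the interpolation produces curvature $O(1/y+m/\vr^3)$ by \eqref{near}. This region contributes $O(m^{5/8})$.

Finally, $u_0|\psi|\le C$ outside $F$, and $|\psi|\le C|E_{k_0}(\hg_0)|$ on $F$.
\end{proof}

\begin{prop}\label{inverse}
For large $j$, the map $(h,\tau)\mapsto(Ph+\tau\psi,\ell(h))$ is an isomorphism from $\X\times\R$ to $\Y\times\R$, and its inverse is bounded independently of $j$.
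\end{prop}

\begin{proof}
The map is Fredholm of index zero, by the remark after Lemma \ref{A1}. So it suffices to prove a uniform lower bound. If there is none, then along a subsequence there are $h_j,\tau_j$ with
\[
\|h_j\|_\X+|\tau_j|=1,\qquad\|Ph_j+\tau_j\psi\|_\Y+|\ell(h_j)|\to0 .
\]

{\it Step 1: the warped product.} Lift $h_j$ to $\hat C$, away from the handles. A subsequence of $(h_j,\tau_j)$ converges to some $(h,\tau)$. The convergence is locally uniform away from the lines $\{y=0,\ z\in L\Z\}$, and in $C^1_{\rm loc}$ on $\{y>0\}$. Since $m\to0$, the limit is independent of $\phi$ and $L$-periodic in $z$. It is preserved by $\iota$ and satisfies $\ell(h)=0$. The factor $m^{-1/2}$ in the norm shows that $h$ has finite $H^2$ norm per period on $\{s\ge1\}$.

Near the lines, $|h|\le C\vr^{-1/4}$, and $|\nabla h|$ is $O(\vr^{-5/4})$ in the mean on dyadic annuli. The lines have codimension three. So $h\in H^1_{\rm loc}$, and $Ph+\tau\psi=0$ holds weakly across them. By Lemma \ref{Lcusp}, $h=0$ and $\tau=0$.

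{\it Step 2: the hyperbolic part.} The region $\{1\le s\le S+1\}$ has volume $O(m)$. By Step 1 and Lemma \ref{A1}(i), the $H^2$ norm of $h_j$ on it is $o(m^{1/2})$. Apply Lemma \ref{Lhyp} to $h_j$ times a cutoff that rises from $0$ to $1$ on $\{S\le s\le S+1\}$. This gives
\[
m^{-1/2}\|h_j\|_{H^2(F)}\to0 .
\]
By \eqref{mult} and Step 1, the $L^2$ norm of $h_j$ in any chart centered in $F$ tends to zero, uniformly. Since $h_j$ is bounded in $C^1$ there, $\sup_F|h_j|\to0$.

{\it Step 3: the handles.} Suppose that $\rho^{1/4}|h_j|\ge c>0$ at points $p_j$. By Steps 1 and 2, $\rho_j=\rho(p_j)\to0$. Multiply the metric by $\rho_j^{-2}$ and $h_j$ by $\rho_j^{1/4-2}$. The contributions of the last two terms of \eqref{Edef} and of $\tau_j\psi$ disappear in the limit. We obtain a nonzero solution of $P_0h=0$ with $|h|\le C\vr^{-1/4}$, invariant under $O(2)$ and $\iota$.

If $\rho_j/m$ is bounded, the limit is defined on a Schwarzschild manifold. This contradicts Lemma \ref{Lschw}. Otherwise, after passing to a subsequence, the limit is defined on flat $(\R^3\setminus\{0\})\times\R$ and is independent of $\phi$. As in Step 1, it solves the equation across $\{\vr=0\}$. An entire solution of a homogeneous elliptic system with constant coefficients that tends to zero must vanish. This is again a contradiction.

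So $\sup\rho^{1/4}|h_j|\to0$. Lemma \ref{A1}(i) gives $\sup_p\rho(p)^{1/4}[h_j]_p\to0$. Together with Steps 1 and 2, this contradicts the normalization.
\end{proof}

\begin{proof}[Proof of Theorem \ref{glue}]
For small $(h,\tau)\in\X\times\R$, put $\hg=(\hg_0+h)^\tau$ as in \eqref{tau}, $k=k_0e^\tau$, and
\[
\Phi(h,\tau)=E_k(\hg)+\delta^*_{\hg}\,\delta_{\hg_0}h .
\]
Write $\Phi(h,\tau)=E_{k_0}(\hg_0)+Ph+\tau\psi+Q(h,\tau)$.

In a chart, the terms of $Q$ not involving $\tau$ have the forms $h\,\p^2h$, $\p h\,\p h$, $h\,\p h$ and $w^{-1}h\,h$. Their coefficients are bounded and depend smoothly on $h$. Now $[h]_p$ controls $\|h\|_\infty$ and $\|w\,\p h\|_\infty$, and $\rho^{-1/4}\le Cm^{-1/4}$. On $F$, the $\X$-norm controls the $C^1$ norm. There $\tau$ only rescales $\theta$, so every term of $Q$ involving $\tau$ also contains $h$, a derivative of $h$, or $E_{k_0}(\hg_0)$. It follows that, for $U,U'\in\X\times\R$ of norm at most $c\,m^{1/4}$,
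\[
\|Q(U)-Q(U')\|_\Y\le Cm^{-1/4}(\|U\|+\|U'\|)\|U-U'\| .
\]
By Lemma \ref{error}, Proposition \ref{inverse} and the contraction principle, for large $j$ there is a solution of $\Phi(h,\tau)=0$, $\ell(h)=0$ with
\begin{equation}\label{size}
\|h\|_\X+|\tau|\le Cm^{1/2},\qquad\sup|h|\le Cm^{1/4}.
\end{equation}
It is smooth away from $\Sigma$, by elliptic regularity.

{\it Removal of the gauge.} Put $W=\delta_{\hg_0}h$, so that $E_k(\hg)=-\delta^*W$. We have $\hg\in W^{1,12}\cap W^{2,3/2}$ and $W\in W^{1,3/2}$. Approximate $\hg$ in this space by smooth invariant metrics. Then $E_k$ converges in $L^{3/2}$ and $\Lie_Y\hg$ converges in $L^{12}$, so \eqref{bianchi} holds for $\hg$. By averaging, it holds for all smooth $Y$.

Thus $W$ is a weak solution of $\delta\delta^*W=0$. This is an elliptic system in divergence form, with continuous leading coefficients and Christoffel symbols in $L^{12}$. The $L^p$ theory of such systems gives $W\in H^1$. Testing with $W$ gives $\delta^*W=0$. Hence $E_k(\hg)=0$.

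{\it Regularity at $\Sigma$.} Let $\varphi_t$ be the flow of a smooth $O(2)$-invariant vector field $Z$. It preserves $\Sigma$. Pulling back $h$, $\hg_0$ and $\chi$ by $\varphi_t$ preserves the equation $\Phi=0$. By construction, $\varphi_t^*\hg_0$ depends smoothly on $t$ in the chart norms $[\,\cdot\,]_p$.

The derivative of $\Phi$ in $h$ at the solution differs from $P$ by $O(m^{1/4})$ in the chart norms. So it satisfies the estimate of Lemma \ref{A1}(i). Apply this estimate to the difference quotients $(\varphi_t^*h-h)/t$, which are bounded in $L^{12}$. We find that $\Lie_Zh$ has finite chart norms. Differentiating the equation and repeating the argument, we get the same for all iterated derivatives $\Lie_{Z_1}\cdots\Lie_{Z_i}h$.

Write $\hg=g+u^2d\theta^2$. By Lemma \ref{A2}, $g$ and $u$ are smooth up to the boundary in a suitable collar, and the boundary has mean curvature $2k$. Changing the collar does not change the diffeomorphism type of $\Omega$. So $g$ is a critical metric of scalar curvature $-6$, with potential $u/2k$ positive in the interior. Moreover, $2k\to2k_0\in(0,2)$.

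By \eqref{size}, the bi-Lipschitz constant between $g$ and $g_0$ tends to $1$. The part of $X$ that was replaced has bounded volume, and so does the part that replaced it. This gives the volume of $g$. Each boundary component is a sphere, made of a cylinder of circumference about $m$ and length about $L$ with two caps. Its area is $O(m)$ and its diameter is bounded below, so it is not round for large $j$. By \cite[Lemma 4.2]{MT2}, the boundary components of a conformally flat critical metric with $R\le0$ have constant curvature. So $g$ is not locally conformally flat.
\end{proof}

\section{Simply connected critical metrics}

It remains to find knots in $S^3$ to which Theorem \ref{glue} applies.

\begin{lma}\label{knots}
For each $N\ge1$ there are hyperbolic knots in $S^3$ whose complements $X_j$ and meridians $\mu_j$ satisfy {\rm(a)} and {\rm(b)} of Theorem \ref{glue}, with $V(X_j)\to\infty$.
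\end{lma}

\begin{proof}
Let $K\cup A$ be the two-bridge link $S(14,3)$. Its components are unknotted and have linking number $\pm1$. Like every two-bridge link, it is preserved by an involution of $S^3$ that reverses both components \cite{BZ}. It is not a torus link, so it is hyperbolic \cite{Me}.

Let $O_n$ be the orbifold $S^3\setminus K$ with cone angle $2\pi/n$ along $A$. By Thurston's Dehn surgery theorem \cite{T}, $O_n$ is hyperbolic for large $n$, and it converges geometrically to the link complement. In particular, the shape of its cusp converges and its volume is bounded below. There is a fixed positive lower bound for the translation length of every loxodromic element that does not stabilize a lift of $A$.

The logarithmic holonomy of the meridian of $A$ is $2\pi i/n$. The ratio of the logarithmic holonomy of the longitude to that of the meridian converges to the cusp shape of $A$, which is not real \cite{NZ}. So the length of the geodesic $A$ is comparable to $1/n$.

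The $n$-fold cyclic cover of $S^3$ branched along $A$ is $S^3$. The preimage of $K$ is a knot $K_n$, because the linking number is $\pm1$. Its complement is an $n$-fold cover of $O_n$. It is therefore hyperbolic, its volume tends to infinity, and its closed geodesics have length at least $c/n$. Its cusp torus is an $n$-fold cyclic cover of that of $O_n$, and the meridian lifts to a closed curve. Hence $\varepsilon(S^3\setminus K_n,\mu)$ is comparable to $1/n$. This proves (a).

Take $n=jN$. The subgroup of order $N$ of the deck group acts on the cusp torus by translations, and the meridian is primitive in the quotient. The involution of the link lifts to the cover, and the lift acts as $-1$ on the first homology of the cusp. By Mostow--Prasad rigidity it is homotopic to an isometry. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The boundary components of $\Omega$ are spheres, say $N$ of them. By the Poincar\'e conjecture, proved by Perelman, $\Omega$ is $S^3$ with $N$ open balls removed. Filling a knot complement along the meridian gives $S^3$. So the theorem follows from Theorem \ref{glue} and Lemma \ref{knots}.
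\end{proof}

\appendix
\section{Estimates and regularity at the boundary}

Let $\Pi\subset\R^4$ be an affine two-plane, and put $w=\min(1,\operatorname{dist}(\cdot,\Pi))$.

\begin{lma}\label{A1}
Let $P=a^{ij}\p_i\p_j+b^i\p_i+c$ be a uniformly elliptic system on $B_2$, with $|a|+|\p a|+|b|+w|c|$ bounded. The following hold with constants depending only on these bounds.
\begin{enumerate}
\item[(i)] If $h\in W^{1,12}(B_2)$ and $w\,\p^2h\in L^{12}(B_2)$, then
\[
\|h\|_{W^{1,12}(B_1)}+\|w\,\p^2h\|_{L^{12}(B_1)}\le C\big(\|wPh\|_{L^{12}(B_2)}+\|h\|_{L^{12}(B_2)}\big).
\]
\item[(ii)] If $h\in H^1(B_2)$ and $Ph=0$, then $\|h\|_{H^1(B_1)}\le C\|h\|_{L^2(B_2)}$.
\end{enumerate}
\end{lma}

\begin{proof}
Since $\Pi$ has codimension two, $w^{12}$ is a Muckenhoupt $A_{12}$ weight. So the Calder\'on--Zygmund estimate holds in $L^{12}(w^{12}dx)$ \cite[Chapter V]{St}. Freezing coefficients and interpolating as usual, we bound $w\,\p^2h$ and $w\,\p h$ by the right side of (i). Here we use $w|ch|\le C|h|$.

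The position vector in the plane normal to $\Pi$ has divergence $2$. Integration by parts therefore gives the Hardy inequality $\|\varphi\|_{L^{12}}\le C\|w\,\p\varphi\|_{L^{12}}$ for $\varphi$ supported in $B_2$. Applying it to a cutoff of $\p h$ proves (i).

For (ii), use the usual estimate from $H^{-1}$ to $H^1$. The unit radial field normal to $\Pi$ has divergence $1/\operatorname{dist}(\cdot,\Pi)$, so
\[
\int\varphi^2/w\le C\|\varphi\|_{L^2}\|\varphi\|_{H^1}.
\]
This allows the term $ch$ to be absorbed.
\end{proof}

The left side of (i) controls the norms of $h$ in $C^{0,2/3}$ and $W^{2,3/2}$, and the norm of $w\,\p h$ in $L^\infty$. The lower order terms of $P$ are compact operators between the spaces in (i). On a closed manifold, the parametrix obtained by freezing coefficients shows that $P$ is Fredholm between these spaces. The operator $P$ of Section 4 has self-adjoint symbol. It can be deformed, equivariantly and through such Fredholm operators, to a formally self-adjoint elliptic operator with smooth coefficients. So its index on invariant tensors is zero.

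\begin{lma}\label{A2}
Let $\hg=g+u^2d\theta^2$ be an invariant metric on $\hO$ that is smooth and satisfies $E_k(\hg)=0$ away from $\Sigma$. Suppose that $\hg$, and all its iterated Lie derivatives along smooth invariant vector fields, lie in $W^{1,12}$. Then $g$ is smooth up to $\Sigma$ in the collar defined by the gradient lines of $u$, with $u$ as normal coordinate. The outward mean curvature of $\Sigma$ is $2k$.
\end{lma}

\begin{proof}
Let $x=(x^1,x^2)$ be coordinates on $\Sigma$. Say that a function $a(y,x)$ is \emph{admissible} if $a=a_0(x)+O(y^{2/3})$ with $a_0$ smooth, and this estimate may be differentiated any number of times by $\p_{x^i}$ and $y\p_y$. These vector fields are smooth and invariant on $\hO$, and $W^{1,12}\subset C^{0,2/3}$. So $u/y$ and the components of $g$ are admissible.

At $y=0$, continuity and invariance of $\hg$ give $g_{yy}=(u/y)^2$ and $g_{yx^i}=0$. Hence $|\nabla u|=1$ there, and we may use $u$ in place of $y$. Then
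\[
\nabla u/|\nabla u|^2=\p_u+b^i\p_{x^i},
\]
with $b^i$ admissible and zero at $u=0$. The flow of this field changes $x$ by $O(u^{5/3})$, with the same bound for all derivatives by $\p_{x^i}$ and $u\p_u$. So it preserves admissibility. In the resulting coordinates
\[
g=\beta^2du^2+\gamma ,
\]
where $\beta$ and the metrics $\gamma$ of the level sets are admissible, and $\beta=1$ at $u=0$.

Let $A=(2\beta)^{-1}\gamma^{-1}\p_u\gamma$ be the shape operator of the level sets, and $H=\tr A$. Then $A=O(u^{-1/3})$, with all $x$-derivatives. The tangential part of \eqref{ueq} and the equation $\Delta u=3u-3k$ give
\begin{align*}
\p_u(uA)&=uG-k\beta I,\qquad G=\beta\big(\Ric(\gamma)-HA+3I\big)-\nabla^2_\gamma\beta,\\
\p_u(\beta^{-1})&=3\beta(u-k)-H,\\
\p_u\gamma&=2\beta\gamma A .
\end{align*}
Since $uA\to0$, the first equation integrates to
\begin{equation}\label{Aint}
A=\frac1u\int_0^utG(t)\,dt-\frac ku\int_0^u\beta(t)\,dt\;I .
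\end{equation}
We have $uG=O(u^{1/3})$. So $A$ and all its $x$-derivatives are continuous up to $u=0$, where $A=-kI$.

Suppose that $A$, $\beta$ and $\gamma$ are $C^i$ functions of $u$, up to $u=0$, with values in smooth functions of $x$. Then $G$ is $C^i$, and the last two equations show that $\beta$ and $\gamma$ are $C^{i+1}$. The first term of \eqref{Aint} has derivative $G(u)-\int_0^1tG(tu)\,dt$, so it is $C^{i+1}$. The second term is $-k\int_0^1\beta(tu)\,dt\;I$, which is also $C^{i+1}$. By induction, $g$ is smooth up to the boundary. As $\p_u$ points inward, the outward mean curvature is $2k$.
\end{proof}

\end{document}
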